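\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Exp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem*{Theo*}{Theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\add}{add}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\ra}[1]{\xrightarrow{#1}}
\newcommand{\la}[1]{\xleftarrow{#1}}

\title[$3$-preprojective algebras and subgroups of $\SL_3$]{$3$-preprojective algebras derived equivalent to skew-group algebras of subgroups of $\SL_3$}
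\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\leq\SL_3(\CC)$ be finite and $R=\CC[x_1,x_2,x_3]$. For $G$ of type (C) or (D), Dramburg and Gasanova proved that $R\ast G$ has a $3$-preprojective cut exactly when $9\mid|G|$. We treat all algebras derived equivalent to $R\ast G$, that is, all noncommutative crepant resolutions of $R^G$, and all finite $G$. Some algebra in this class is $3$-preprojective if and only if $R\ast G$ has a cut. Our main result is that all of them are $3$-preprojective, up to Morita equivalence, for exactly seven groups, of orders $3,4,6,8,9,16$ and $27$. We also construct a Koszul $3$-preprojective algebra whose degree $0$ part has an oriented cycle in its quiver.
\end{abstract}

\maketitle

\section{Introduction}
Let $G\leq\SL_3(\CC)$ be a finite group acting on $R=\CC[x_1,x_2,x_3]$. The skew-group algebra $R\ast G$ is $3$-Calabi-Yau, and following Thibault \cite{Th} one asks whether it is the $3$-preprojective algebra of a $2$-representation infinite algebra. For gradings given by cuts of the McKay quiver, this has been answered along the classification of the groups into types (A) to (L) \cite{YY}. Type (A) is treated in \cite{DGA}. The main theorem of \cite{DG} says that in types (C) and (D) a cut exists if and only if $9\mid|G|$. The other types are treated in \cite{D}.

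These results concern one algebra for each group. However, $R\ast G$ is only one of the noncommutative crepant resolutions (NCCRs) of $R^G$, which together form its derived equivalence class \cite{IW}. Nordskova and Van den Bergh \cite{NV} showed that every NCCR of the completed anticanonical cone over a smooth del Pezzo surface comes from a geometric helix, and hence from a $3$-preprojective algebra. The only quotient singularity among these cones is $\frac13(1,1,1)$.

We determine, for every $G$, whether none, some or all of the NCCRs of $R^G$ are $3$-preprojective. Let $t$ be the permutation matrix of a $3$-cycle, let $s$ be the map $(x_1,x_2,x_3)\mapsto(x_2,-x_1,x_3)$, and define the following groups, indexed by their orders:
\begin{gather*}
G_3=\langle\tfrac13(1,1,1)\rangle,\qquad G_9=\langle G_3,\tfrac13(1,2,0)\rangle,\qquad G_{27}=\langle G_9,t\rangle,\\
G_4=\langle\tfrac14(1,1,2)\rangle,\qquad G_8=\langle G_4,\tfrac14(1,3,0)\rangle,\qquad G_{16}=\langle G_8,s\rangle,\\
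G_6=\langle\tfrac16(1,2,3)\rangle.
\end{gather*}

\begin{Theo*}[Theorem \ref{main}]
Let $G\leq\SL_3(\CC)$ be finite.
\begin{enumerate}
\item Some algebra derived equivalent to $R\ast G$ is $3$-preprojective if and only if $R\ast G$ admits a $3$-preprojective cut.
\item Every algebra derived equivalent to $R\ast G$ is Morita equivalent to a $3$-preprojective algebra if and only if $G$ is conjugate to one of $G_3$, $G_4$, $G_6$, $G_8$, $G_9$, $G_{16}$, $G_{27}$.
\end{enumerate}
\end{Theo*}

In types (C) and (D), the theorem of \cite{DG} thus becomes a trichotomy. Up to Morita equivalence, no NCCR is $3$-preprojective if $9\nmid|G|$, all are if $G$ is conjugate to $G_{27}$, and both kinds occur for every other group. In particular, being $3$-preprojective is not a derived invariant. The same methods give Example \ref{koszul}, which disproves the expectation in \cite[Section 2]{DG} that Koszulity of a higher preprojective algebra forces its degree $0$ part to be acyclic.

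The main work is in part (2). For the seven groups we restrict modules to an elliptic curve, an idea that goes back to the study of exceptional bundles on del Pezzo surfaces \cite{KO}. For every other group we use mutation to construct a single algebra on which all candidate gradings fail at once. The obstruction is the degree of a non-oriented cycle. This is the weight of Amiot and Oppermann \cite{AO2}, and it is related to the winding numbers of Fomin and Neville \cite{FN}.

\subsection{Outline}
Section \ref{prelim} fixes notation and describes graded mutation. In Section \ref{gradings} we determine the possible gradings and derive the obstruction. The seven groups are treated in Section \ref{seven}, and all others in Sections \ref{typeA} to \ref{irreducible}. Section \ref{final} contains the classification and the Koszul example.

\section{Preliminaries}\label{prelim}

\subsection{Conventions and notation}
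Algebras and equivalences are $\CC$-linear, and $D=\Hom_\CC(-,\CC)$. We write $\frac1n(a,b,c)=\diag(\epsilon^a,\epsilon^b,\epsilon^c)$ with $\epsilon=e^{2\pi i/n}$. Let $V=\langle x_1,x_2,x_3\rangle$ and $Z=R^G$. A hat denotes completion at the origin of $\Spec Z$. We identify $R\ast G$-modules with $G$-equivariant $R$-modules.

Subquivers are always full. A \emph{walk} may traverse arrows backwards, in which case their degrees are counted negatively.

\subsection{Preprojective algebras and NCCRs}
By a \emph{$3$-preprojective algebra} we mean $\Pi_3(\Lambda)=\operatorname{T}_\Lambda\Ext^2_\Lambda(D\Lambda,\Lambda)$ for a $2$-representation infinite algebra $\Lambda$. It is generated in degrees $0$ and $1$.

\begin{Theo}[{\cite[Theorem 4.35]{HIO}}]\label{hio}
The $3$-preprojective algebras are exactly the nonnegatively graded, locally finite, bimodule $3$-Calabi-Yau algebras of Gorenstein parameter $1$.
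\end{Theo}

An NCCR of $Z$ is an algebra $\End_Z(M)$, with $M$ reflexive, which has finite global dimension and is maximal Cohen-Macaulay over $Z$. An example is $R\ast G\simeq\End_Z(R)$.

\begin{Theo}[{\cite[1.13, 1.14, 1.19]{IW}}]\label{iw}
The algebras derived equivalent to $R\ast G$ are exactly the NCCRs of $Z$. Each of them is isomorphic to $\End_{R\ast G}(X)$ for a reflexive tilting module $X$ of projective dimension at most $1$.
\end{Theo}

\subsection{Degrees and weights}
In type (A) the group is abelian, and we take it to be diagonal. In type (B) we assume that $\langle x_1,x_2\rangle$ and $\langle x_3\rangle$ are the irreducible summands of $V$. In the other types $V$ is irreducible.

We grade $R\ast G$ by an abelian group $\LL$, giving $x_1,x_2,x_3$ the degrees $x,y,z$. In type (A), $\LL$ is free on $x,y,z$. In type (B) we impose $x=y$. In the other types $\LL=\ZZ$ and $x=y=z=1$. Put $\kappa=x+y+z$, and note that $\kappa\notin2\LL$.

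The Koszul resolution shows that $R\ast G$ is bimodule $3$-Calabi-Yau of Gorenstein parameter $\kappa$, see \cite{BSW}. This condition says that the inverse dualising complex is a shift of the diagonal bimodule, so it passes to the endomorphism algebra of any graded tilting module.

The McKay quiver $Q_G$ has one arrow $\rho\to\sigma$ for each summand $\sigma$ of $V\otimes\rho$, of degree $x$, $y$ or $z$. This orientation is opposite to that of \cite{DG}. A \emph{cut} is a $3$-preprojective grading of the basic algebra of $R\ast G$ in which the vertices have degree $0$ and the arrows have degree $0$ or $1$.

\begin{Def}
A \emph{weight} of $G$ is a homomorphism $w\colon\LL\to\mathbb Q$ which is positive on $x,y,z$ and satisfies $w(\kappa)=1$ and
\[ g_w:=\diag(e^{2\pi iw(x)},e^{2\pi iw(y)},e^{2\pi iw(z)})\in G. \]
\end{Def}

The element $g_w$ is central. The following is the construction of \cite{AIR} for cyclic groups, applied to $g_w$.

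\begin{Lem}\label{cut}
If $G$ has a weight $w$, then $R\ast G$ admits a cut.
\end{Lem}

\begin{proof}
Let $g_w$ act on $\rho\in\Irr(G)$ by $e^{2\pi ih(\rho)}$, where $0\leq h(\rho)<1$. Give an arrow $\rho\to\sigma$ of degree $d$ the new degree $w(d)+h(\rho)-h(\sigma)$. This is an integer strictly between $-1$ and $2$. The function $h$ increases along arrows of new degree $0$, so the grading is locally finite. Its Gorenstein parameter is $w(\kappa)=1$.
\end{proof}

\subsection{Mutation}
Let $\Gamma$ be the basic algebra of $R\ast G$, or an algebra obtained from it by repeating the construction below. We call such an algebra a \emph{mutation of $R\ast G$}. It is $\LL$-graded and finite over $Z$. Let $P_i$ be its indecomposable graded projectives, up to shift, and $S_i$ their simple tops.

The quiver $Q$ of $\Gamma$ has a homogeneous basis of $D\Ext^1_\Gamma(S_i,S_j)$ as its arrows $i\to j$. We record their degrees in $a_{ij}=\sum_{a\colon i\to j}q^{\deg a}\in\mathbb N[\LL]$, and write $\overline{q^d}=q^{-d}$. By Calabi-Yau duality, the graded Euler form is
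\begin{equation}\label{euler}
\chi(S_i,S_j)=(1-q^\kappa)\delta_{ij}-a_{ij}+q^\kappa\overline{a_{ji}}.
\end{equation}
Moreover, $\hat\Gamma$ is the completed path algebra of $Q$ modulo one relation from $i$ to $j$ of degree $\kappa-d$ for each arrow $j\to i$ of degree $d$. The relations involve only paths of length at least $2$.

Let $k$ be a vertex without loops. The minimal resolution of $S_k$ has the form $0\to P_k\to P''\to P'\to P_k$, where shifts are omitted and $P_k$ does not occur in $P'$ or $P''$. Put $P_k^*=P''/P_k$. Since $\Ext^1(P_k^*,-)=\Ext^3(S_k,-)=D\Hom(-,S_k)$, the module $T=P_k^*\oplus\bigoplus_{i\neq k}P_i$ is tilting. The \emph{mutation of $\Gamma$ at $k$} is $\End_\Gamma(T)$, as in \cite{IR}.

The next rule is that of \cite{DWZ,KY,AO1}. We include a proof because we allow $2$-cycles at $k$ and loops at other vertices.

\begin{Lem}\label{rule}
The quiver of the mutation at $k$ is obtained as follows.
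\begin{enumerate}
\item For each path $i\to k\to j$, add an arrow $i\to j$ of the same degree.
\item Reverse the arrows at $k$. An incoming arrow of degree $d$ gets degree $-d$, and an outgoing one gets degree $\kappa-d$.
\item Cancel some pairs of distinct, opposite arrows between neighbours of $k$ whose degrees sum to $\kappa$.
\end{enumerate}
\end{Lem}

\begin{proof}
For $j\neq k$, let $0\to S_k^{\oplus a_{jk}}\to S_j'\to S_j\to0$ be the universal extension. Then $\Hom(S_j',S_k)=\Ext^1(S_j',S_k)=0$. Hence $\Ext^1(P_k^*,S'_j)=0$, and counting dimensions gives $\Hom(P_k^*,S_j')=0$. So the new simple modules correspond to the $S_j'$ and $S_k[1]$. Part (2) follows from $\Hom(S_k,S_j')=D\Ext^1(S_j,S_k)$ and $\Ext^2(S_j',S_k)=D\Ext^1(S_k,S_j)$.

For $i,j\neq k$, the space $\Ext^1(S_i',S_j')$ embeds in $\Ext^1(S_i',S_j)$. Thus the new arrows satisfy $a_{ij}'=a_{ij}+a_{ik}a_{kj}-c_{ij}$ with $c_{ij}\in\mathbb N[\LL]$. Expanding $\chi(S_i',S_j')$ with \eqref{euler} gives $c_{ij}=q^\kappa\overline{c_{ji}}$. No loop is paired with itself, since $\kappa\notin2\LL$. Finally, if $i$ is not adjacent to $k$, then $S_i$ is orthogonal to $S_k$ and the arrows at $i$ do not change.
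\end{proof}

By the proof of Lemma \ref{cut}, every weight is integral on the closed walks of $Q_G$. The rule shows that this remains true after mutation. We now show that in the situations we need, step (3) cancels as much as possible.

\begin{Lem}\label{cancel}
Let $i\neq j$ be vertices in the quiver of a mutation of $R\ast G$.
\begin{enumerate}
\item Let $G$ be of type (A) or (B). If no loop or $2$-cycle on $\{i,j\}$ has degree in $\ZZ_{\leq0}\kappa$, then no $2$-cycle between $i$ and $j$ has degree $\kappa$.
\item Let $l$ be a third vertex, adjacent to $i$ but not to $j$. If there are no loops on $\{i,j,l\}$ and all $2$-cycles there have degree $\kappa$, then there is no $2$-cycle between $i$ and $j$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $ab$ is a $2$-cycle of degree $\kappa$. By the hypothesis, no relation involves a path in $a$ and $b$ alone. So the completed path algebra $B$ of this $2$-cycle is a quotient of $\hat\Gamma$. A homogeneous invariant maps to zero in $B$ unless its degree lies in $\mathbb N\kappa$. In particular $x_3^{|G|}$ maps to zero. An invariant of degree $m\kappa$ with $m>0$ is divisible by $x_3$ in $R$, so its image is nilpotent. As $B$ is finite over $\hat Z$, it is finite dimensional, a contradiction.

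(2) The subquiver on $\{i,j,l\}$ has no closed path of length at least $3$ and degree $\kappa$. Hence its completed path algebra is a quotient of $\hat\Gamma$, and is noetherian on both sides. This fails if an arrow enters or leaves a $2$-cycle.
\end{proof}

\section{Gradings and obstructions}\label{gradings}

\subsection{The possible gradings}
We make no assumption on how a $3$-preprojective grading relates to the $\LL$-grading.

\begin{Pro}\label{centre}
Let $\Pi$ be a $3$-preprojective algebra derived equivalent to $R\ast G$, and identify its centre with $Z$. There are a weight $w$ and a $G$-equivariant automorphism $\varphi$ of $R$, fixing the origin, which carries the $w$-grading of $Z$ to the grading induced by $\Pi$.
\end{Pro}

\begin{proof}
The induced grading is nonnegative, and $Z_0=\CC$ since it is a finite dimensional domain. Let $\pi\colon\Spec R\to\Spec Z$ be the quotient map, and let $O\subseteq\Spec R$ be the locus where $G$ acts freely. Its complement has codimension at least $2$, so $O$ is simply connected. Its image is the smooth locus of $\Spec Z$, which is preserved by the $\CC^*$-action of the grading.

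The map $\CC^*\times O\to O/G$, $(\lambda,v)\mapsto\lambda^{|G|}\cdot\pi(v)$, therefore has a unique lift to $O$ that is the identity for $\lambda=1$. By uniqueness, the lift is an action commuting with $G$. Thus $R=\mathcal O(O)$ has a $G$-invariant $\mathbb Q$-grading extending that of $Z$. Since $R$ is a domain and finite over $Z$, this grading is nonnegative with $R_0=\CC$.

A graded $G$-stable complement of $R_+^2$ in $R_+$ generates $R$. It is isomorphic to $V$, being the cotangent space at a fixed point of $G$. So there is an equivariant automorphism $\varphi$ such that each $\varphi(x_j)$ is homogeneous of some degree $w_j>0$. By Schur's lemma, the $w_j$ define a homomorphism $w\colon\LL\to\mathbb Q$. The automorphism $\varphi(x_j)\mapsto e^{2\pi iw_j}\varphi(x_j)$ fixes $Z$, so it belongs to $G$. As $\varphi$ is equivariant, it equals $g_w$.

The volume form is invariant, so $\Ext^3_Z(\CC,Z)$ lies in degree $-w(\kappa)$. By Theorem \ref{iw} we have $\Pi\simeq\End_Z(M)$. The trace is homogeneous of degree $0$. It gives an isomorphism $\Pi\simeq\Hom_Z(\Pi,Z)$, because both sides are reflexive and it does so in codimension $1$. For a simple $\Pi$-module $S$ in degree $0$, we get $\Ext^3_\Pi(S,\Pi)\simeq\Ext^3_Z(S,Z)$. The left side lies in degree $-1$, so $w(\kappa)=1$.

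Finally, $g_w$ has no eigenvalue $1$. Hence the origin is the only fixed point of $G$, and $\varphi$ preserves it.
\end{proof}

\begin{Pro}\label{bounds}
Suppose that a mutation $\Gamma$ of $R\ast G$ is Morita equivalent to a $3$-preprojective algebra $\Pi$. Then there is a weight $w$ such that, in the quiver of $\Gamma$,
\begin{enumerate}
\item the $w$-degrees of parallel arrows differ by at most $1$, and
\item the $w$-degree of each oriented cycle is at most its length.
\end{enumerate}
\end{Pro}

\begin{proof}
Take $w$ and $\varphi$ from Proposition \ref{centre}. We may assume that $\Pi_0$ is basic. Then we can identify the $\hat Z$-algebras $\hat\Pi$ and $\hat\Gamma$, together with their primitive idempotents $e_i$ of degree $0$.

Twisting by $\varphi$ preserves each indecomposable projective $\hat R\ast G$-module. By induction it preserves each indecomposable summand of the completed tilting modules used in the mutations. So $\varphi|_{\hat Z}$ extends to an automorphism of $\hat\Gamma$ fixing the $e_i$. After applying it, the Euler derivations of the grading of $\Pi$ and of the $w$-grading of $\Gamma$ agree on $\hat Z$.

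Every $\hat Z$-linear derivation of $\hat\Gamma$ is inner. Indeed, the map from traceless elements to derivations is a map of reflexive modules, and it is bijective in codimension $1$, where $\hat\Gamma$ is a matrix algebra. So the two derivations differ by $[u,-]$ for some $u$ commuting with the $e_i$. This acts on the arrows $i\to j$ in $\rad\hat\Gamma/\rad^2\hat\Gamma$ by a scalar of the form $h(i)-h(j)$. Since $\Pi$ is generated in degrees $0$ and $1$, every arrow $a\colon i\to j$ satisfies $w(\deg a)+h(i)-h(j)\in\{0,1\}$. Both claims follow.
\end{proof}

\subsection{Obstructions from acyclic subquivers}
Call $G$ \emph{obstructed} if some mutation of $R\ast G$ is not Morita equivalent to a $3$-preprojective algebra. A group without weights is obstructed by Proposition \ref{centre}.

A subquiver $J$ is \emph{admissible} if it is acyclic and each component has at least three vertices and is not of type $\tilde A$. A weight \emph{vanishes on $J$} if it vanishes on the degrees of all closed walks in $J$. It is essential below that one sequence of mutations works for all weights.

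\begin{Lem}\label{amplify}
Let $J$ be connected and admissible. There is a sequence of mutations at vertices of $J$ after which, for every weight $w$ not vanishing on $J$, two parallel arrows between these vertices have $w$-degrees differing by at least $2$.
\end{Lem}

\begin{proof}
We may assume that $J$ is not a tree. A \emph{reflection} is a mutation at a sink of $J$. A \emph{contraction} is a mutation at a vertex that is neither a sink nor a source of $J$, followed by removing this vertex from $J$. Neither operation creates $2$-cycles in $J$. Both preserve acyclicity, connectedness and the subgroup of $\LL$ formed by the degrees of closed walks. A contraction at a vertex with $m$ incoming and $m'$ outgoing arrows raises the first Betti number $b_1$ by $(m-1)(m'-1)$.

Consider edges joining $k$ to two distinct vertices $u$ and $u'$. We can reflect once at every vertex in a suitable order, and the reflection at $u$ reverses only the first of the two edges. So just before or just after it, one edge enters $k$ and the other leaves $k$, and we can contract $k$.

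If $b_1\geq2$, we contract until three vertices remain. If $b_1=1$, we keep only the cycle and one adjacent vertex, and contract the cycle to length $2$. In both cases we obtain three vertices with a multiple edge. After reflections we can label them so that the arrows are given by $a_{12}=\alpha$, $a_{23}=\beta\neq0$ and $a_{13}=\gamma$, where $\alpha$ counts at least two arrows.

Now mutate at $2$, $1$, $3$. After the first step, $a_{21}=\bar\alpha$, $a_{32}=q^\kappa\bar\beta$ and $a_{13}=\gamma':=\alpha\beta+\gamma$. After the second step, $a_{12}=\alpha$, $a_{31}=q^\kappa\overline{\gamma'}$, $a_{13}=0$ and, coefficientwise,
\[ a_{23}\geq\beta':=\bar\alpha\gamma'-\beta=(\alpha\bar\alpha-1)\beta+\bar\alpha\gamma. \]
The constant term of $\alpha\bar\alpha$ is at least $2$, so $\beta'$ has the same support as $\bar\alpha\gamma'$. After the third step, $a_{21}\geq q^\kappa(\beta'\overline{\gamma'}-\bar\alpha)$.

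If $w$ does not vanish on $J$, the largest and smallest $w$-degrees in $\gamma'$ differ by an integer $e\geq1$. The $w$-degrees in $\beta'\overline{\gamma'}$ then extend beyond those in $\bar\alpha$ by $e$ on both sides. So $a_{21}$ has two terms whose $w$-degrees differ by at least $2e$.
\end{proof}

\begin{Pro}\label{obstruction}
The group $G$ is obstructed if the quiver of some mutation of $R\ast G$ contains one of the following.
\begin{enumerate}
\item An admissible subquiver on which no weight vanishes.
\item An admissible subquiver $J$ and an oriented cycle $c$, disjoint from and not adjacent to $J$, such that $w(\deg c)$ exceeds the length of $c$ for all weights $w$ vanishing on $J$.
\item A subquiver which is an oriented cycle of degree $d$, where $w(d)>1$ for all weights $w$.
\end{enumerate}
\end{Pro}

\begin{proof}
In (1) and (2), apply Lemma \ref{amplify} to each component in turn. This does not affect the other components or $c$. Afterwards no weight satisfies Proposition \ref{bounds}. In (3) we may assume that a weight exists, so $d\neq\kappa$. Mutating at all but one vertex of the cycle then produces a loop of degree $d$, and Proposition \ref{bounds} applies again.
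\end{proof}

\section{The seven groups}\label{seven}

\begin{Pro}\label{good}
Let $G$ be one of the seven groups. Then every algebra $\Gamma$ derived equivalent to $R\ast G$ is Morita equivalent to a $3$-preprojective algebra.
\end{Pro}

\begin{proof}
Choose a weight $w$ and an invariant $f$ of $w$-degree $1$ as follows:
\[
\begin{array}{lll}
G_3,\ G_9,\ G_{27}: & w=(\frac13,\frac13,\frac13), & f=x_1^3+x_2^3+x_3^3,\\[2pt]
G_4,\ G_8,\ G_{16}: & w=(\frac14,\frac14,\frac12), & f=x_1^4+x_2^4+x_3^2,\\[2pt]
G_6: & w=(\frac16,\frac13,\frac12), & f=x_1^6+x_2^3+x_3^2.
\end{array}
\]
The equation $f=0$ defines an elliptic curve $E$ in weighted projective space which avoids the orbifold points. The group $G/\langle g_w\rangle$ acts faithfully on $E$. It preserves the residue of the volume form, so it acts by translations. Let $C$ be the quotient elliptic curve. Then $G$ acts freely on the punctured cone $\{f=0\}\setminus\{0\}$, and the quotient is the $\CC^*$-bundle of an ample line bundle $L$ on $C$.

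We first reduce to graded modules, by the argument that rigid modules are gradable \cite{KMV}. Write $\Gamma=\End_{R\ast G}(X)$ as in Theorem \ref{iw}. Since $\Ext^1(X,X)=0$, the Euler derivation $\theta$ of the $w$-grading lifts to a map $\nabla\colon X\to X$ satisfying the Leibniz rule. The Fitting ideals of $X$ over $R$ are therefore $\theta$-stable, hence homogeneous. The non-free locus of a reflexive $R$-module is finite, so $X$ is locally free away from the origin. There it is projective and tilting, hence a progenerator.

The generalised eigenvectors of $\nabla$ on $\hat X$ span a finitely generated $\CC$-graded module $Y$ with $\hat Y=\hat X$. It is again reflexive and tilting, so it is also a progenerator away from the origin. Thus $\add X=\add Y$ holds after completion at every closed point of $\Spec Z$, and hence globally. So $\Gamma$ is Morita equivalent to $\End(Y)$.

Let $Y_i$ be the indecomposable graded summands of $Y$. Acting by $e^{2\pi id}g_w^{-1}$ in degree $d$ defines a semisimple endomorphism of $Y_i$, which must be scalar. We shift $Y_i$ so that the scalar is $1$. Then $H_{ij}=\Hom(Y_i,Y_j)$ is $\ZZ$-graded, and the restriction of $Y_i$ to the punctured cone descends to a vector bundle $F_i$ on $C$. Since $H_{ij}$ is maximal Cohen-Macaulay, $H_{ij}/fH_{ij}$ has depth $2$. It therefore equals its module of sections on the punctured spectrum:
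\[ H_{ij}/fH_{ij}\simeq\bigoplus_{d\in\ZZ}\Hom_C(F_i,F_j\otimes L^d). \]

In particular $\End_C(F_i)$ is a quotient of the local ring $(H_{ii})_0$. So $F_i$ is indecomposable, and hence semistable because $C$ is elliptic \cite{At}. Shift the $Y_i$ by integers so that the slopes of all $F_i$ lie in $[0,\deg L)$. Then the right side vanishes for $d<0$. By Nakayama's lemma, $H_{ij}$ vanishes in negative degrees. Thus $\End(\bigoplus Y_i)$ is nonnegatively graded and locally finite, with Gorenstein parameter $w(\kappa)=1$. Theorem \ref{hio} applies.
\end{proof}

\section{Type (A)}\label{typeA}
Let $G$ be diagonal. The vertices of $Q_G$ form the character group of $G$, which is a quotient of $\LL/\ZZ\kappa$. We write $\equiv$ for equality in this group. Put
\[ H(n,a)=\langle\tfrac1n(1,a,-1-a)\rangle. \]
For this group the vertices are the elements of $\ZZ/n\ZZ$, and the arrows of degrees $x,y,z$ add $1$, $a$, $-1-a$.

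\subsection{A list of obstructed groups}
Each item below gives a group, a sequence of mutations in brackets, and an admissible subquiver $J$ of the resulting quiver. A number above an arrow is its multiplicity. The equations are satisfied by every linear form vanishing on $J$. Some items also give a loop, at a vertex not adjacent to $J$.

\begin{enumerate}
\item $H(5,1)$, $[0,3,4,1]$: $3\la5 0\ra{10}4\la{10}2$. Here $3x=z$ and $x=2z$.
\item $H(6,1)$, $[0,2,1,0]$: $5\ra5 1\to3\gets5$. Here $4x=4y=z$. There is a loop of degree $3z$ at $4$.
\item $H(7,1)$, $[0,4]$: $6\ra3 1\gets3\ra3 5\gets2\gets6\ra2 5$. Here $x=3z$ and $3x=2z$.
\item $H(8,1)$ and $H(8,5)$, $[0,4,2]$: $7\ra3 1\gets3\ra3 5\gets7$. Here $2x=2y=z$. There is a loop of degree $4z$ at $6$.
\item $H(11,1)$, $[0,4,8]$: $10\ra3 1\gets3\ra3 5\gets7\ra3 9\gets2\gets6\gets10\ra2 9$. Here $x=5z$ and $5x=3z$.
\item $H(n,1)$ for $n=9$ or $n\geq13$, $[0,4]$: $-1\ra3 1\gets3\ra3 5\gets7\la2 6\to2\to-2\la2 -3\gets-1$. For $n=9$ the two double arrows coincide. Here $2x+z=0$.
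\item $H(7,2)$, $[0,2,5]$: $2\ra2 6\ra2 1\gets2\ra3 4\la4 3$. Here $2x=y$ and $x=2y+z$.
\item $H(9,2)$, $[0,2,3]$: $4\la2 7\to8\ra2 1$. Here $2x=y$ and $3y=z$. There is a loop of degree $3z$ at $6$.
\item $H(11,2)$, $[0,2,9]$: $2\to10\ra2 1\gets2$ and $7\ra2 4\gets3\to8\gets7$. Here $2x=y$ and $x=2y+z$.
\item $H(n,2)$ for $n\geq12$, $[0,2]$: $1\la2 -1\gets-2\to4\gets3\to-3\gets-5\gets-2$, and also $-5\to4$ if $n=12$. Here $2x=y$ and $x=2y+z$.
\item $H(8,3)$, $[0,2]$: $7\to1\to3\gets5\gets7\ra2 3$. Here $4x=4y=x+y$.
\item $H(12,3)$, $[0,6,3]$: $5\gets4\to7\gets5\to1\gets11\to7$. Here $3x=y$ and $2x=z$. There is a loop of degree $4y$ at $9$.
\item $H(13,3)$, $[0,1,3,9]$: $12\ra2 2\to0$, $10\ra2 6\to0$ and $4\ra2 5\to0$. Here $3x=y$, $3y=z$ and $3z=x$.
\item $H(n,3)$ for $n\geq17$, no mutation: $6\gets5\to1\gets0\to3\to6\gets10\to11\to12\to13\gets10$, and also $0\to13$ if $n=17$. Here $3x=y$ and $2x=2y+z$.
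\item $H(10,4)$, $[1,3,7,9]$: $0\to2\to4\gets0\gets7\to4$. Here $4x=y$ and $x+y=z$. There is a loop of degree $5y$ at $5$.
\item $H(15,4)$, $[0]$: $13\to14\to1\to2\gets7\to11\to4\to8\gets13\to2$ and $7\to8$. Here $4x=y$ and $4y=x$.
\item $H(12,5)$, $[1,3,5]$: $0\to2\to4\to6\gets8\gets10\gets0\ra2 6$. Here $6x=6y=x+y$.
\item $H(15,5)$, $[0,3,9,12]$: $1\gets7\to8\gets14\to1\gets11\gets10\to4\gets14$. Here $3x=2z$ and $2y=x+z$. There is a loop of degree $5z$ at $6$.
\item Any group of order at least $12$, other than $H(12,5)$, for which $z$ has order $2$, $[x,3x,y]$:
\[ 0\to2x\to4x\gets(4x+z)\to(2x+z)\to z\la2 0. \]
If $6x\equiv0$ there are three more arrows, all from sources to sinks. Here $z=x+y=2x+2y$.
\item Any group of order at least $21$ for which $z$ has order $3$, $[0,x-y]$. With $A_i=ix+(1-i)z$ and $B_i=A_i+z$, the subquiver is
\[ A_{-2}\to B_{-1}\to A_1\gets B_1\to A_{-1}\to B_{-2}\gets A_{-2}\to B_{-3}\gets A_{-3}\to B_{-2}. \]
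Here $z=2x+2y$ and $2z=x+y$.
\end{enumerate}

Each item is a direct application of Lemma \ref{rule}. One only needs to follow the vertices of $J$, the vertex of the loop, and the vertices still to be mutated. Among these, no loop or $2$-cycle of degree in $\ZZ_{\leq0}\kappa$ ever appears. So by Lemma \ref{cancel}(1), all $2$-cycles of degree $\kappa$ cancel. For example, a mutation of $Q_G$ at $k$ adds the three arrows $k-a\to k+a$ of degree $2a$, and removes the six arrows $k+b\to k-a$ of degree $\kappa-a-b$, where $a\neq b$ run through $x,y,z$.

We spell out the two longest computations. Let $U_m=\{ax+by\mid a,b\geq0,\ a+b=m\}$ and $\delta=x+y$, and write degrees in parentheses. In (1), mutation at $0$ gives
\begin{gather*}
4\to1\ (U_2),\quad 2\to3\ (U_1,\,2z),\quad 3\to1\ (z),\quad 4\to2\ (z),\\
0\to4\ (-U_1),\quad 0\to2\ (-z),\quad 1\to0\ (U_1+z),\quad 3\to0\ (\delta).
\end{gather*}
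Mutation at $3$ and $4$ then gives
\begin{gather*}
0\to1\ (U_3-\delta),\quad 2\to1\ (U_1+z,\,3z),\quad 1\to3\ (\delta),\quad 1\to4\ (\kappa-U_2),\\
0\to3\ (z),\quad 2\to4\ (\delta),\quad 3\to2\ (-U_1,\,-2z),\quad 4\to0\ (U_1).
\end{gather*}
Mutation at $1$ cancels the last two families. It leaves arrows $0\to3$ of degrees $3x$ and $z$, and arrows $2\to4$ whose degrees differ by $x-2z$.

In (2), after mutation at $0$ and $2$ the vertex $4$ carries the loop and is adjacent only to $2$. The arrows among $0,1,3,5$ are
\begin{gather*}
5\to1\ (U_2),\quad 1\to0\ (U_1+z),\quad 0\to5\ (-U_1),\\
0\to3\ (U_1-z),\quad 5\to3\ (z),\quad 3\to1\ (z).
\end{gather*}
Mutation at $1$ cancels the arrows $0\to3$ and replaces the arrows $0\to5$ by $5\to0$ $(U_3+z)$. Mutation at $0$ then leaves $5\to1$ $(U_4+z)$, $1\to3$ $(-z)$ and $5\to3$ $(z)$.

\begin{Lem}\label{cover}
A diagonal group $G$ that contains a group $H$ from the list is obstructed.
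\end{Lem}

\begin{proof}
In the items without a loop, the equations have no positive real solution. In the items with a loop, they have one solution with $x+y+z=1$, and it gives the loop degree $2$.

Restriction of characters is a degree-preserving covering $Q_G\to Q_H$. The preimages of a vertex without loops have no loops and are pairwise non-adjacent. We replace each mutation of $Q_H$ by the mutations at all preimages. Since $\kappa\equiv0$, a $2$-cycle of degree $\kappa$ lifts to $2$-cycles, and these cancel by Lemma \ref{cancel}(1). So over the vertices being followed, the mutated quivers again form a covering.

The preimage $\tilde J$ of $J$ is admissible. Some multiple of each closed walk in $J$ lifts to a closed walk, so a weight of $G$ vanishing on $\tilde J$ satisfies the listed equations. A loop of degree $d$ lifts to an oriented cycle of some length $m$ and degree $md$, not adjacent to $\tilde J$. Now apply Proposition \ref{obstruction}(1) or (2).
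\end{proof}

\subsection{Reduction to the list}

\begin{Pro}\label{A}
An abelian group not conjugate to $G_3$, $G_4$, $G_6$, $G_8$ or $G_9$ is obstructed.
\end{Pro}

\begin{proof}
We may assume that $G$ has a weight, so that $x,y,z\not\equiv0$. We work up to permutation of the coordinates. Apart from the five excluded groups, those of order at most $9$ are $H(n,1)$ for $5\leq n\leq9$, $H(7,2)$, $H(9,2)$, $H(8,3)$ and $H(8,5)$. All of these are listed, so let $|G|\geq10$.

Write $(a,b)=ax+by\in\LL/\ZZ\kappa$. Its distance from $0$ in the triangular lattice covering $Q_G$ is $\max(|a|,|b|,|a-b|)$. The possible relations of length at most $4$ are
\[ ax\equiv y\ \ (a=1,2,3),\qquad 2x\equiv2y,\qquad 2z\equiv0,\qquad 3z\equiv0,\qquad 4z\equiv0. \]
If one of them other than $4z\equiv0$ holds, then Lemma \ref{cover} applies:
\begin{itemize}
\item If $ax\equiv y$, then $G=H(n,a)$. The group $H(11,3)$ is conjugate to $H(11,2)$. The other unlisted cases are $H(10,a)$, $H(12,1)$, $H(14,3)$, $H(15,3)$ and $H(16,3)$. They contain listed groups of orders $5,6,7,5$ and $8$.
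\item If $2x\equiv2y$, then a subgroup of index at most $2$ is $H(n,1)$ with $n\geq5$.
\item If $2z\equiv0$, then $G$ is in item (15), (17) or (19).
\item If $3z\equiv0$, then $G$ is in item (20) or has order $12$, $15$ or $18$. In the latter case it is $H(12,3)$, $H(15,4)$ or $H(15,5)$, or it contains $H(6,1)$ or $H(9,2)$.
\end{itemize}

Otherwise consider the cycle $\Omega$ with consecutive vertices
\[ (0,0),\ (1,0),\ (2,0),\ (3,1),\ (3,2),\ (3,3),\ (2,3),\ (1,2),\ (0,1). \]
It is not oriented and has degree $2x-z+2y-x+2z-y=\kappa$, so no weight vanishes on it. In the lattice it has no chords and its vertices are at distance at most $3$, so it embeds in $Q_G$. Each of the relations $4x\equiv0$, $4y\equiv0$, $4z\equiv0$ adds one arrow from a source of $\Omega$ to a sink. If one of them holds, then $\Omega$ spans an admissible subquiver.

It remains to treat the case where all relations have length at least $5$. Add the vertex $(-1,-1)$, which receives an arrow from $(0,0)$. An arrow from it to $\Omega$ ends in the sink $(3,3)$, unless $3z\equiv2x$, $4z\equiv x$ or $4z\equiv y$. Outside these three cases we obtain an admissible subquiver.

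Suppose that one of the three cases occurs for every ordering of the coordinates. As $2x\equiv2y$ and its permutations are excluded, four times each of $x,y,z$ is another one of them. Then $G=H(n,4)$, with $16\in\{1,-5\}$ and $-20\in\{1,4\}$ modulo $n$. This forces $n=21$, and $G$ contains a conjugate of $H(7,2)$.
\end{proof}

\section{Type (B)}\label{typeB}

\begin{Pro}\label{B}
A group of type (B) not conjugate to $G_{16}$ is obstructed.
\end{Pro}

\begin{proof}
View $G$ as an irreducible subgroup of $\mathrm{GL}_2(\CC)$. Let $n$ be the order of its centre and $k$ the order of $\det G$. A weight has $w(x)=j/n$ and $w(z)=(n-2j)/n$ with $0<j<n/2$, so we may assume $n\geq3$. The powers of $\det$ span an oriented cycle of degree $kz$ in $Q_G$.

If $n$ is odd, then $G$ has an involution, as it has an irreducible representation of dimension $2$, and this involution has determinant $-1$. So $2n\mid k$ and $w(kz)\geq2$. If $n$ is even, then $\frac n2\mid k$ and $w(z)\geq\frac2n$. By Proposition \ref{obstruction}(3), we may therefore assume $n=2k$.

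Then $G$ is generated by its centre and the non-abelian group $G\cap\SL_2(\CC)$, whose McKay graph $\Delta$ is a tree of type $\tilde D$ or $\tilde E$. The vertices of $Q_G$ are $v_m$, where $v\in\Delta$ and $m\in\ZZ/2k\ZZ$ has the parity of $v$. There are arrows $v_m\to v'_{m+1}$ of degree $x$ for adjacent $v,v'$, and arrows $v_m\to v_{m-2}$ of degree $z$. Choose $c\in\Delta$ with three neighbours $a,b,b'$, and shift the indices so that $c$ is even. All cancellations below follow from Lemma \ref{cancel}(1).

First let $k\geq3$. We can choose $a$ so that a fifth vertex $u$ is adjacent to $a$ or to $c$. Mutate at $a_1,a_3,\dots,a_{2k-3}$ in this order. The vertex $a_{-1}$ acquires a loop of degree $kz$, and its only remaining neighbour is $a_{2k-3}$. For each neighbour $v$ of $a$ we obtain arrows $a_1\to v_0$ of degree $-x$ and $a_1\to v_4$ of degree $x-z$. Next mutate at $b_{-1}$ and $b'_{-1}$. This replaces $c_0\to c_{-2}$ by an arrow $c_{-2}\to c_0$ of degree $2x$. Now $a_1$ and the $c_m$ with $m\neq2$ span the cycle
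\[ a_1\to c_0\gets c_{-2}\to c_{-4}\to\dots\to c_4\gets a_1, \]
where $c_{-2}=c_4$ if $k=3$. Its degree is $kz-2\kappa$. Adding the pendant vertex $u_0$ or $u_1$, according to the parity of $u$, makes it admissible. A weight vanishing on it gives the loop degree $2$, so Proposition \ref{obstruction}(2) applies.

Now let $k=2$. The only weight has $w(x)=\frac14$ and $w(z)=\frac12$. The case $\Delta=\tilde D_4$ is $G_{16}$. Otherwise $c$ has valency $3$, and we can choose $a$ with a further neighbour $u$. Mutating at $a_1,b_3,b'_3$ gives the subquiver
\[ u_0\to c_2\to c_0\to u_2\gets u_0, \]
a cycle of degree $6x-z$ and so of $w$-degree $1$. Some sixth vertex $v$ of $\Delta$ is adjacent to one of $u,a,b,b'$. If it is adjacent to $u$, add $v_1$, with arrows $u_0\to v_1\to u_2$. Otherwise add $v_0$, which is adjacent to the cycle and is a source or a sink. The result is admissible, and Proposition \ref{obstruction}(1) applies.
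\end{proof}

\section{Types (C) to (L)}\label{irreducible}
Here $V$ is irreducible, and a weight exists if and only if $G_3\leq G$. We assume this. The only weight is then $w(d)=d/3$. The central character of $G_3$ gives each vertex a \emph{colour} in $\ZZ/3\ZZ$, and the arrows of $Q_G$ raise the colour by $1$. By Proposition \ref{obstruction}, it suffices to find an admissible subquiver with a closed walk of nonzero degree, or a subquiver which is an oriented cycle of degree $6$.

\subsection{Types (C) and (D)}
By \cite[Section 4.1]{DG}, we have $G=N\rtimes K$, where $N$ is the diagonal subgroup and $K$ is $C_3$ or $S_3$. In this subsection $x,y,z$ denote the coordinate characters of $N$. Irreducibility excludes $|N|=3$.

\begin{Pro}\label{CD}
If $|N|\neq9,12$, then $G$ is obstructed.
\end{Pro}

\begin{proof}
The relations $x\equiv y$, $3x\equiv0$ and $2x\equiv2y$ each force $|N|\in\{3,9,12\}$. So they fail, as do their permutations. Hence the $K$-orbits of $\pm2x$ and $\pm(2x-y)$ are different from those of $\pm x$.

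Let $\varepsilon$ be the sign character of $K$, which is trivial in type (C). The vertices lying over $x$ are $V$ and $V\varepsilon$, and those over $-x$ are $V^*$ and $V^*\varepsilon$. Call these vertices \emph{special}. They are the only neighbours of the vertices in $\Irr(K)$. The part of $V\otimes V$ lying over $-x$ is $V^*\oplus V^*\varepsilon$, while $(V^*\otimes V)^N\otimes V=V\oplus V\oplus V\varepsilon$.

Mutate at all vertices in $\Irr(K)$. Apply Lemma \ref{cancel}(2), with $l$ lying over $2x$. The only arrows that remain between special vertices are $V^*\to V$ and its twist by $\varepsilon$, both of degree $2$. All other arrows between colours $1$ and $2$ are unchanged and start in colour $1$. So the subquiver on these two colours is acyclic.

By Clifford theory, the walk
\[ x\to2x\gets(2x-y)\to(x-2y)\gets-2y\to-y \]
in $Q_N$ lifts to a walk of degree $1$ from $V$ to $V^*$ or $V^*\varepsilon$. Its inner vertices are not special, so it survives the mutation. Follow it by the arrow of degree $2$. If we arrive at $V\varepsilon\neq V$, continue with the twist of the same walk by $\varepsilon$. This gives a closed walk of degree $3$ or $6$.

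Let $J$ be the component containing this walk. For $\rho\in J$, the dimensions of its neighbours in $J$, counted with multiplicity, sum to $2\dim\rho$ if $\rho$ is special and to $3\dim\rho$ otherwise. In type $\tilde A$, the total of these sums would be $2\sum_\rho\dim\rho$. So $J$ is admissible.
\end{proof}

\subsection{The remaining groups}
The complement $K$ is conjugate, by a diagonal matrix, to a group of permutation matrices multiplied by their signs. So $|N|=12$ gives $G_3\times A_4$ and $G_3\times S_4$, while $|N|=9$ gives $G_{27}$ and one group of order $54$. By \cite{YY}, the groups other than $G_{27}$ that remain are:
\begin{itemize}
\item $G_3\times H$, where $H\leq\mathrm{SO}_3$ is $A_4$, $S_4$ or $A_5$;
\item $G_3\times\mathrm{PSL}_2(7)$ and $3.A_6$;
\item the groups of orders $54$, $108$, $216$, $648$ in which $G_{27}$ is normal with quotient $F=C_2$, $C_4$, $Q_8$, $\SL_2(3)$.
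\end{itemize}

\begin{Pro}\label{rest}
These nine groups are obstructed.
\end{Pro}

\begin{proof}
We denote irreducible representations by their dimensions where convenient.

\emph{The groups $G_3\times H$.} The vertices are pairs of an element of $\Irr(H)$ and a colour. The following table lists a set $\Sigma\subseteq\Irr(H)$ and a representation $\sigma$.
\[
\begin{array}{c|l|c|c}
H & \text{tensor products with }V & \Sigma & \sigma\\ \hline
A_4 & VV=1+1'+1''+V+V & \{1',1''\} & 1\\
S_4 & VV=1+2+V+V',\quad 2\cdot V=V+V' & \{1\} & 2\\
A_5 & VV=1+V+5,\quad 3'\cdot V=4+5,\quad 5\cdot V=V+3'+4+5 & \{1,3'\} & 5
\end{array}
\]
Mutate at the vertices over $\Sigma$, which are pairwise non-adjacent. By Lemma \ref{cancel}(2), this removes all arrows between two vertices over $V$ and all arrows between two vertices over $\sigma$. The six vertices over $V$ and $\sigma$ then span an oriented cycle of degree $6$.

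\emph{The groups $G_3\times\mathrm{PSL}_2(7)$ and $3.A_6$.} Here $W=S^2V$ is irreducible, $VV=V^*+W$ and $V^*V=1+8$. For the first group, $WV$ and $W^*V$ restrict to $\bar3+7+8$ on $\mathrm{PSL}_2(7)$. For the second, $WV=8+10$, $W^*V=V^*+15$ and $10\cdot V=W^*+9+15$. Let $\sigma$ be the self-dual summand $7$ or $10$ of $WV$. Then
\[ V\to W\to\sigma\to W^*\to V^*\gets V \]
is a subquiver of $Q_G$ and a cycle of degree $3$. Adding the pendant vertex $\bar3\subset WV$, respectively $9\subset10\cdot V$, makes it admissible.

\emph{The extensions of $G_{27}$.} The vertices of colours $1$ and $2$ are $V\rho$ and $V^*\rho$ for $\rho\in\Irr(F)$. We have $VV=V^*(1+U)$, where $U$ is the $2$-dimensional space of $G_{27}$-invariant cubics. Each vertex $\rho\in\Irr(F)$ lies on just two arrows, $V^*\rho\to\rho\to V\rho$. Write $V^*V=1+\mathrm{ad}$.

Let $F=\SL_2(3)$. Its irreducible representations are $a_j=(\det U)^j$ and $b_j=Ua_j$ for $j\in\ZZ/3\ZZ$, and one $c$ of dimension $3$. They satisfy $b_jU=a_{j+1}+c$. The stabiliser in $F$ of a nontrivial linear character of $G_{27}$ has order $3$, and $U$ restricts to it as $a_0+a_1$. So $v=\mathrm{ad}\cdot a_1$ is adjacent to $V\rho$ and $V^*\rho$ exactly for $\rho\in\{a_1,b_0,b_1,c\}$. Hence
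\[ Va_0\to V^*b_0\to v\to Vb_1\to V^*a_2\gets Va_2\to V^*b_2\gets Vb_2\to V^*a_0\gets Va_0 \]
is a subquiver and a cycle of degree $3$. Adding the pendant vertex $b_0$ makes it admissible.

Finally let $F=C_2$, $C_4$ or $Q_8$. Then $F\leq\SL(U)$, with McKay graph $\tilde A_1$, $\tilde A_3$ or $\tilde D_4$. An irreducible summand $v$ of $\mathrm{ad}$ is induced from $G_{27}$. So there are $\dim\rho$ arrows $V^*\rho\to v$ and $\dim\rho$ arrows $v\to V\rho$. Mutation at all vertices in $\Irr(F)$ cancels the arrows $V\rho\to V^*\rho$. The subquiver on colours $1$ and $2$ then has two components, each a bipartite orientation of the McKay graph.

We simplify the two components separately, describing the steps up to reversal of all arrows.
\begin{itemize}
\item In type $\tilde D_4$ we have $v\to\{p_1,\dots,p_4\}\to p_0\ra2 v$. Mutation at $p_1,p_2,p_0$ gives $v\to\{p_3,p_4\}\to\{p_1,p_2\}\to v$, which is the shape for $\tilde A_3$.
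\item In type $\tilde A_3$ we have $v\to\{p,p'\}\to\{r,r'\}\to v$. Mutation at $p',r,r'$ gives $v\to p\ra2 p'\to v$, which is the shape for $\tilde A_1$.
\end{itemize}
Lemma \ref{cancel}(2) justifies these cancellations, since $v$ has neighbours in the other component. We arrive at two triangles $v\to p_i\ra2 p_i'\to v$ of degree $3$, for $i=1,2$. Mutation at $v$ and Lemma \ref{cancel}(2) now give the subquiver $p_1\to p_1'\to p_2\to p_2'\to p_1$, an oriented cycle of degree $6$.
\end{proof}

\section{The classification}\label{final}

\begin{Theo}\label{main}
Let $G\leq\SL_3(\CC)$ be finite.
\begin{enumerate}
\item Some algebra derived equivalent to $R\ast G$ is $3$-preprojective if and only if $R\ast G$ admits a cut. In types (C) and (D) this holds if and only if $9\mid|G|$.
\item Every algebra derived equivalent to $R\ast G$ is Morita equivalent to a $3$-preprojective algebra if and only if $G$ is conjugate to one of $G_3$, $G_4$, $G_6$, $G_8$, $G_9$, $G_{16}$, $G_{27}$.
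\end{enumerate}
\end{Theo}

\begin{proof}
By Proposition \ref{centre} and Lemma \ref{cut}, both conditions in (1) are equivalent to the existence of a weight. In types (C) and (D) this means $G_3\leq N$. If $3\mid|N|$, then $t$ fixes a nontrivial element of the Sylow $3$-subgroup of $N$, and such an element is scalar. So the condition is $3\mid|N|$, or equivalently $9\mid|G|$.

In (2), the seven groups have the stated property by Proposition \ref{good}. All other groups are obstructed by Propositions \ref{centre}, \ref{A}, \ref{B}, \ref{CD} and \ref{rest}.
\end{proof}

Tomonaga \cite{To} found a $2$-representation infinite algebra with an oriented cycle in its quiver. As noted in \cite{DG}, that example is not Koszul. A Koszul example occurs among the algebras considered here.

\begin{Exp}\label{koszul}
Let $G=H(6,1)$, and let $\Gamma$ be the mutation of $R\ast G$ at $0$ and $3$. In the notation of Section \ref{typeA}, its arrows are
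\begin{gather*}
5\to1\ (U_2,\,2z),\qquad 1\to3\ (\delta),\qquad 3\to5\ (-z),\\
5\to4\ (U_1+z),\qquad 1\to0\ (U_1+z),\qquad 3\to2\ (-U_1),
\end{gather*}
and their translates under $i\mapsto i+3$.

Setting $x=y=z=1$, the arrows $\{2,5\}\to\{1,4\}\to\{0,3\}\to\{2,5\}$ have degrees $2,2,-1$. After shifting the projectives, all of them have degree $1$. By Calabi-Yau duality the simple modules then have linear resolutions, so $\Gamma$ is Koszul.

Now use the weight $(\frac16,\frac16,\frac23)$. After shifting, the arrows in the triangles $5\to1\to3\to5$ and $2\to4\to0\to2$ have degree $0$, except that the two arrows of $\LL$-degree $2z$ have degree $1$. The arrows between the triangles have degree $\frac12$, and shifting one triangle by $\frac12$ gives them degrees $0$ and $1$. The grading is locally finite since $\Gamma$ is finite over $Z$. By Theorem \ref{hio}, $\Gamma$ is the $3$-preprojective algebra of a $2$-representation infinite algebra whose quiver contains oriented $3$-cycles.
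\end{Exp}

\begin{Rem}
For the seven groups, $R^G$ is the anticanonical ring of a del Pezzo surface with Du Val singularities. It is natural to ask whether such rings are the only three-dimensional Gorenstein singularities that have an NCCR and for which all NCCRs are $3$-preprojective up to Morita equivalence. Theorem \ref{main} answers this for quotient singularities. We do not know the answer in general.
\end{Rem}

\end{document}
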